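# When are a graph and its complement both h-perfect?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Wang proved that a graph and its complement are both minimally t-imperfect if and only if the graph is (3,3)-partitionable. We prove the same statement for h-perfection, where cliques and stable sets may be arbitrarily large. More generally, we determine all forbidden induced subgraphs for the property that both $G$ and $\overline G$ are h-perfect. This property holds exactly when every induced subgraph of $G$ or $\overline G$, other than $C_5$, has chromatic number equal to its clique number.

## 1. Introduction

Graphs are finite and simple, and "contains" refers to induced subgraphs. A *hole* is an induced cycle of length at least four, an *antihole* is its complement, and a *pentagon* is a hole of length five. Write $\mathbf 1_S$ for the incidence vector of $S$, and $x(S)=\sum_{v\in S}x_v$.

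Let $\mathrm{STAB}(G)$ be the stable set polytope of $G$. Let $\mathrm{HSTAB}(G)$ be the polytope defined by
$$x\ge0,\qquad x(K)\le1\ \ (K\text{ a clique}),\qquad x(C)\le\tfrac{|C|-1}{2}\ \ (C\text{ an odd hole}).$$
The graph $G$ is *h-perfect* if these polytopes coincide [14], and *strongly h-perfect* if this system is totally dual integral. The *t-perfect* graphs [8] are the $K_4$-free h-perfect graphs.

An h-imperfect graph is *minimally h-imperfect* if all its proper induced subgraphs are h-perfect. A t-imperfect graph is *minimally t-imperfect* if all its proper t-minors are t-perfect. Here t-minors arise by deleting vertices and by contracting all edges at a vertex whose neighbourhood is stable.

For $p,q\ge2$, a graph is *$(p,q)$-partitionable* if it has $pq+1$ vertices and, after deleting any one vertex, it can be partitioned into $q$ stable sets of size $p$, and also into $p$ cliques of size $q$.

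### Previous results

The best result on complementation that I know is the following.

**Theorem (Cao and Wang [4]).** *The complement of a minimally t-imperfect graph $G$ is minimally t-imperfect if and only if $G$ is (3,3)-partitionable.*

This is a finite problem: neither graph can contain $K_4$, so Ramsey's theorem bounds their order. The proof in [4] reduces the order to ten and then examines the cases. Other characterizations concern special classes, such as claw-free t-perfect graphs [3] and h-perfect complements of line graphs [1].

### New results

Add to a pentagon one new vertex $u$. Call the result a *sparse extension* if the neighbours of $u$ form a stable set, and a *dense extension* if they include three consecutive vertices. There are three graphs of each kind, and the two kinds are complementary. Let $\mathcal F$ consist of:

- the odd holes and odd antiholes with at least seven vertices;
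- the six sparse and dense extensions;
- the (3,3)-partitionable graphs.

There are ten graphs of the last kind [4, Figure 2], but we do not use their list.

**Theorem 1.** *For every graph $G$ the following are equivalent.*

1. *$G$ and $\overline G$ are h-perfect.*
2. *$G$ contains no member of $\mathcal F$.*
3. *Every induced subgraph $H\not\cong C_5$ of $G$ or of $\overline G$ satisfies $\chi(H)=\omega(H)$.*
4. *$G$ and $\overline G$ are strongly h-perfect.*

**Theorem 2.** *A graph and its complement are both minimally h-imperfect if and only if the graph is (3,3)-partitionable.*

**Corollary 3.** *Let $G$ be minimally t-imperfect, and suppose only that $\overline G-v$ is h-perfect for every vertex $v$. Then $G$ is $K_4$, the 5-wheel $W_5$, $\overline{C_7}$, or a (3,3)-partitionable graph.*

The Cao–Wang theorem is the special case of Theorem 2 in which neither graph contains $K_4$, and we do not use it. No bound on the order is available in our setting, since the class in Theorem 1 includes all perfect graphs. As odd holes of length at least seven can be detected in polynomial time [6], Theorem 1 also gives a polynomial-time recognition algorithm for this class.

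### Tools

We use the following published results. A graph is *Berge* if it has no odd hole and no odd antihole.

- Berge graphs are perfect [5], and perfect graphs are h-perfect [8].
- **(RR)** Let $X$ be a vertex set of a Berge graph that induces a connected subgraph of the complement. Let $P$ be an induced path of odd length at least three, disjoint from $X$, whose ends are its only vertices complete to $X$. Then every vertex complete to $X$ has a neighbour in the interior of $P$. This is a consequence of the Roussel–Rubio lemma [5, 2.2].
- In a partitionable graph, each maximum clique is disjoint from exactly one maximum stable set, and conversely [2].
- A graph that becomes bipartite on deleting one vertex is t-perfect [9].

A $(p,q)$-partitionable graph has $\alpha=p$ and $\omega=q<\chi$, and its complement is $(q,p)$-partitionable. If $q\ge3$ it is h-imperfect, because $\frac1q\mathbf 1\in\mathrm{HSTAB}\setminus\mathrm{STAB}$.

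We write $u\sim v$, or say that $u$ *sees* $v$, for adjacency. The set of vertices outside $D$ with a neighbour in $D$ is $N(D)$.

## 2. Tame graphs

Call a graph *tame* if it contains no odd hole or odd antihole with at least seven vertices, and no sparse or dense extension. Tameness is closed under complementation.

Let $C=v_0v_1v_2v_3v_4$ be a pentagon in a tame graph, with indices modulo 5. As in [4], every vertex outside $C$ belongs to one of the sets
$$A_i=\{u: N(u)\cap C=\{v_{i+2},v_{i+3}\}\},\qquad B_i=\{u: N(u)\cap C=\{v_i,v_{i+2},v_{i+3}\}\}.$$
Put $U_i=A_i\cup B_i$. This is the set of common neighbours of $v_{i+2},v_{i+3}$, and also the set of common non-neighbours of $v_{i-1},v_{i+1}$.

Two consequences are immediate. Distinct pentagons of a tame graph share at most three vertices. A triangle-free tame graph is bipartite or is $C_5$.

We may rotate and reflect the indices. Also, $v_0v_2v_4v_1v_3$ is a pentagon of the complement. Thus every statement has a *dual*, obtained by doubling all indices, exchanging $A$ with $B$, and exchanging adjacency with non-adjacency.

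**Lemma 4.** *Let $G$ be tame, with all proper induced subgraphs h-perfect. If $x\in\mathrm{HSTAB}(G)$ and $x(C)=2$ for a pentagon $C$, then $x\in\mathrm{STAB}(G)$.*

*Proof.* Put $t_i=1-x_{v_{i+2}}-x_{v_{i+3}}\ge0$. Then $\sum_it_i=1$ and $t_{j-1}+t_{j+1}=x_{v_j}$.

Every clique $K\subseteq U_i$ satisfies $x(K)\le t_i$. The graph $G[U_i]$ is h-perfect, and it has no odd hole because $v_{i+2}$ is complete to it. Hence $x|_{U_i}=t_iy_i$ for some $y_i\in\mathrm{STAB}(G[U_i])$. As $U_i$ is anticomplete to $\{v_{i-1},v_{i+1}\}$,
$$x=\sum_i t_i\big(y_i+\mathbf 1_{\{v_{i-1},v_{i+1}\}}\big)\in\mathrm{STAB}(G).\qquad\square$$

The next proof adapts the arguments of Padberg [13] and Lehman [11] for minimally imperfect and minimally nonideal matrices.

**Proposition 5.** *Let $G$ be tame and minimally h-imperfect, with $n$ vertices. Then $G$ is $(\alpha,\omega)$-partitionable with $\alpha,\omega\ge3$, and $\overline G$ is minimally h-imperfect. Moreover, $G$ has exactly $n$ maximum cliques, and their incidence vectors are linearly independent.*

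*Proof.* Triangle-free tame graphs and their complements are h-perfect, so $\alpha,\omega\ge3$.

Take a vertex $x$ of $\mathrm{HSTAB}(G)$ outside $\mathrm{STAB}(G)$. By minimality, all its coordinates are positive. By Lemma 4, no odd hole inequality is tight. So there are $n$ linearly independent tight cliques $K_1,\dots,K_n$. Let $c_v$ be the number of them containing $v$.

The restriction of $x$ to $G-v$ is a convex combination of stable sets. Each of these meets every $K_j$ avoiding $v$, so they lie in an affine space of dimension $c_v-1$. By Carathéodory's theorem, $c_v$ of them suffice, and they cover $G-v$ because $x>0$. Thus
$$|K_j|\le\omega(G-v)\le\chi(G-v)\le c_v\qquad\text{whenever }v\notin K_j.\tag{1}$$
Summing over the pairs $(v,j)$ with $v\notin K_j$, as in the de Bruijn–Erdős theorem, gives
$$n=\sum\frac1{n-|K_j|}\le\sum\frac1{n-c_v}=|\{v:c_v<n\}|\le n.$$
So equality holds throughout (1), and every vertex is avoided by some $K_j$.

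If $|K_j|<\omega$, then every vertex outside $K_j$ lies in every maximum clique. Then $V(G)$ is a union of two cliques and $G$ is perfect, a contradiction. Hence
$$|K_j|=\omega,\qquad x=\tfrac1\omega\mathbf 1,\qquad c_v=\chi(G-v)=\omega .$$
Any maximum clique $K$ is tight, so it can replace some $K_j$ in our basis. The new basis also covers each vertex exactly $\omega$ times, so $K=K_j$. This proves the last assertion.

Let $M$ have rows $\mathbf 1_{K_j}$. A stable set $S$ misses exactly $n-\omega|S|$ of the $K_j$. It misses at least one, since otherwise $M\mathbf 1_S=Mx$.

In an $\omega$-colouring of $G-v$, each of the $\omega$ maximum cliques through $v$ misses exactly one class, and the others miss none. So every class misses exactly one $K_j$. It follows that $n=\alpha\omega+1$, that all classes have size $\alpha$, and that for each $j$ there is a stable set $S_j$ missing only $K_j$.

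Let $L$ have columns $\mathbf 1_{S_j}$, and let $J$ be the all-ones matrix. Then $ML=J-I$. Since $MJ=JM$, also $LM=J-I$. That is, for each $v$, the cliques $K_j$ with $v\in S_j$ partition $V(G)\setminus\{v\}$. So $G$ is partitionable.

As $\alpha\ge3$, the graph $\overline G$ is h-imperfect. If it properly contained a minimally h-imperfect graph $H$, the same argument would show that $\overline H$ is h-imperfect, contrary to the minimality of $G$. $\square$

In particular, every tame h-imperfect graph has at least ten vertices.

**Lemma 6.** *Every (3,3)-partitionable graph $G$ is tame and minimally h-imperfect.*

*Proof.* As $G$ is h-imperfect and has ten vertices, it suffices to prove tameness. By complementation, we need only exclude dense extensions and odd antiholes with at least seven vertices. Proper induced subgraphs of $G$ are 3-colourable, which excludes these antiholes and $W_5$.

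Suppose $G$ contains another dense extension $H$. Then $\alpha(H)=2$, and some vertex $v$ of $H$ lies in no triangle of $H$. Partition $G-v$ into three stable triples. One of them, $S$, has at most one vertex in $H$.

The triangle $K$ disjoint from $S$ must contain $v$, and hence contains a vertex $w\notin H$. Partition $G-w$ into three stable triples. One of them misses $K$, so it equals $S$. These triples therefore cover at most $1+2+2$ of the six vertices of $H$, a contradiction. $\square$

A *double pentagon* in a tame graph is a pair of disjoint pentagons $C,C'$ such that $C'$ has one vertex in each set $U_i$ of $C$.

**Lemma 7.** *A double pentagon induces a (3,3)-partitionable graph.*

*Proof.* A clique or stable set of size four would have two vertices in $C$, and two vertices of $C'$ in the same $U_i$. So $\alpha,\omega\le3$, and $\frac13\mathbf 1\in\mathrm{HSTAB}\setminus\mathrm{STAB}$. Having ten vertices, the graph is minimally h-imperfect, and Proposition 5 applies. $\square$

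The main work is to prove the following.

**Theorem 8.** *Every tame graph without a double pentagon is h-perfect.*

In Sections 3 and 4, $G$ is a counterexample with the fewest vertices and, subject to that, the fewest pentagons. It is minimally h-imperfect. By Proposition 5, $\overline G$ is also such a counterexample, so the dual of every statement proved about $G$ holds too. We write $\omega=\omega(G)$.

## 3. The counterexample has exactly one pentagon

### 3.1 Skew partitions

A *split* is a partition $(T,R,D_1,D_2)$ of $V(G)$ into nonempty sets, with $T$ complete to $R$ and $D_1$ anticomplete to $D_2$. Put $G_i=G[T\cup R\cup D_i]$. Call the side $D_i$ *good* if one of the following holds:

- some $z\in R$ is anticomplete to $D_i$; or
- adding to $G_i$ a new vertex $z$ with neighbourhood $T$ gives a perfect graph.

The next lemma is a fractional version of the skew partition arguments in [5, 7, 10].

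**Lemma 9.** *No split has two good sides.*

*Proof.* Let $\tau=\omega(G[T])$, and suppose $D_i$ is good. Let $H$ be $G_i$ in the first case and $G_i+z$ in the second. Then $H$ is h-perfect, all its odd holes are pentagons, and $T\subseteq N_H(z)\subseteq T\cup R$.

Let $Z$ be a largest clique in $N_H(z)$, so that $|Z\cap T|=\tau$. Put $y_z=1-|Z|/\omega$, and $y_v=1/\omega$ for $v\ne z$. All clique inequalities hold. On any pentagon, choose an edge, containing $z$ if $z$ is on the pentagon. This edge has weight at most 1, and the other three vertices have total weight $3/\omega\le1$. Hence $y\in\mathrm{STAB}(H)$.

Take a random stable set $S$ with $\Pr(v\in S)=y_v$. With probability one it meets every tight clique. The tight cliques include $Z\cup\{z\}$ and every maximum clique of $G$ contained in $G_i$. (If such a maximum clique contains $z$, then $|Z|=\omega-1$.)

Let $\mathcal E$ be the event that $S$ meets $T$. On $\mathcal E$, the set $S$ misses $R\cup\{z\}$ and therefore meets $Z\cap T$. Thus $\Pr(\mathcal E)=\tau/\omega$. For $v\in V(G_i)$ define
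$$f_i(v)=\omega\Pr(v\in S\text{ and }\mathcal E).$$
Then $f_i=1$ on $T$, $f_i=0$ on $R$, and $f_i(K)=\tau$ for every maximum clique $K$ of $G$ in $G_i$.

If both sides are good, $f_1$ and $f_2$ combine into a nonconstant vector $f$ with $f(K)=\tau$ for all maximum cliques $K$. But Proposition 5 forces $f=\frac\tau\omega\mathbf 1$. $\square$

### 3.2 Deleting an edge

Let $C$ be any pentagon of $G$, with the notation of Section 2. Let $G'$ be obtained by deleting the edge $v_2v_3$. Call an odd hole or odd antihole of $G'$ *new* if it contains both $v_2$ and $v_3$.

**Lemma 10.**

(a) *Every new hole or antihole $H$ meets $U_0$. Each vertex of $H$ other than $v_2,v_3$ lies in $U_0$ or has a non-neighbour in $U_0$.*

(b) *If $v_2v_3$ lies in no maximum clique, then either there is a new hole or antihole, or some pentagon of $G$ has an edge between $U_0$ and $\{v_2,v_3\}$.*

*Proof.* (a) A new hole consists of an even path and an odd path from $v_2$ to $v_3$, the latter of length at least three. If the even path had length at least four, it would form a pentagon of $G$ with $v_2v_3$. The neighbour of $v_2$ on the odd path would then have just one neighbour on this pentagon. So the even path is $v_2uv_3$ with $u\in U_0$, and the remaining vertices are nonadjacent to $u$.

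In a new antihole with at least seven vertices, all but two of the other vertices lie in $U_0$. Each of these two has a non-neighbour in $U_0$.

(b) Suppose neither outcome holds. Then every odd hole or odd antihole of $G'$ is a pentagon $C'$ of $G$. Attachments to $C'$ change only if it contains one end of the deleted edge, say $v_2$. The two consecutive neighbours of $v_3$ on $C'$ do not include $v_2$, since the other one would be in $U_0$. So $v_3$ merely moves from a set $B_i$ of $C'$ to the corresponding $A_i$.

Thus $G'$ is tame, has no double pentagon, and has fewer pentagons than $G$. All maximum cliques survive, so $\frac1\omega\mathbf 1$ is a fractional vertex of $\mathrm{HSTAB}(G')$. This contradicts the choice of $G$. $\square$

**Lemma 11.** *For every pentagon, all five sets $U_i$ are nonempty.*

*Proof.* If $U_0=\emptyset$, then $v_2v_3$ lies in no triangle, and hence in no maximum clique. Both outcomes of Lemma 10(b) require a vertex of $U_0$. $\square$

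**Lemma 12.** *For every pentagon and every $i$, the set $A_i$ is anticomplete to $A_{i+2}$, and $B_i$ is complete to $B_{i+1}$.*

*Proof.* By symmetry and duality, it suffices to exclude an edge $p_2q_2$ with $p_2\in A_4$ and $q_2\in A_1$. Put
$$p_1=v_2,\qquad q_1=v_3,\qquad Q=\{p_1,p_2,q_1,q_2\},\qquad Y=B_1\cup B_4.$$
Then $p_1p_2q_2q_1$ is a 4-hole, and $v_0v_1p_kq_kv_4$ is a pentagon for $k=1,2$. Tameness for these two pentagons gives the following.

- $U_0$ is complete to $Q$.
- Each vertex of $Y$ sees exactly one of $p_k,q_k$, for each $k$.
- The neighbours in $Q$ of a vertex of $A_4\setminus\{p_2\}$ are $p_1,p_2$. For $A_1\setminus\{q_2\}$ they are $q_1,q_2$.
- $U_2$ is anticomplete to $\{q_1,q_2\}$, and $U_3$ is anticomplete to $\{p_1,p_2\}$.

Suppose $w\in U_2$ sees exactly one of $p_1,p_2$, say $p_1$. Then $wp_1p_2q_2v_4$ is a pentagon, and any vertex of $U_0\neq\emptyset$ sees $p_1,p_2,q_2$. This is impossible, and likewise for $U_3$.

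Thus $A_2\cup A_3$ is anticomplete to $Q$, $B_2$ is complete to $\{p_1,p_2\}$, and $B_3$ is complete to $\{q_1,q_2\}$. In particular:

$(*)$ *Outside $Q\cup Y$, the vertices $p_1,p_2$ have the same neighbours, and so do $q_1,q_2$.*

**Case 1: $U_0$ is complete to $Y$.**

Suppose $Z\cup\{p_1,q_1\}$ is a maximum clique, where $Z\subseteq U_0$. Adding to $Z$ each of the four edges of $G[Q]$ gives four linearly dependent maximum cliques, contrary to Proposition 5. So Lemma 10(b) applies.

Suppose there is a new hole or antihole. By Lemma 10(a), it contains some $u\in U_0$, and its vertices other than $p_1,q_1$ lie outside $Q\cup Y$. By $(*)$, replacing $q_1$ by $q_2$ gives an isomorphic induced subgraph of $G$, which must be a pentagon. But $q_1$ sees its consecutive vertices $p_1,u,q_2$.

Otherwise, up to reflection, some pentagon of $G$ has consecutive vertices $u,p_1,s$ with $u\in U_0$. As $s\not\sim u$, we have $s\notin Q\cup Y$. Then $p_2$ sees all of $u,p_1,s$, again a contradiction.

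**Case 2: some $u\in U_0$ and $y\in Y$ are nonadjacent.**

Any $s\in B_2\cup Y$ that sees $p_1$ and $p_2$ also sees $u$. Otherwise $q_2$ has three consecutive neighbours on the pentagon $up_2sv_4q_1$. So $y$ does not see both $p_1,p_2$, and by reflection it does not see both $q_1,q_2$.

Exchanging the two pentagons if necessary, assume that $y$ sees $p_1$ and $q_2$. The situation is symmetric under $v_1\leftrightarrow v_4$, $p_1\leftrightarrow q_2$, $p_2\leftrightarrow q_1$.

*(i) $u\in A_0$, and $B_0$ is complete to $Y$.* If $u\in B_0$, then $uv_0v_4yp_1$ and $uv_0v_1yq_2$ are pentagons. Take $w\in U_3$. It sees neither $v_4$ nor $p_1$, so the first pentagon forces $w\sim u$. Then $w$ sees $u,v_0,v_1$ on the second, a contradiction. This argument applies to every nonadjacent pair in $U_0\times Y$, which proves (i).

*(ii) $B_2=B_3=\emptyset$.* Let $s\in B_2$; we know that $s\sim u$. If $s\not\sim y$, then $p_1$ sees $s,p_2,v_1$ on the pentagon $sp_2v_1yv_4$. If $s\sim y$, then $s\,q_1\,y\,u\,v_4\,p_1\,q_2$ is a 7-hole of $\overline G$. So $B_2=\emptyset$, and symmetrically $B_3=\emptyset$. By Lemma 11, $A_2$ and $A_3$ are nonempty.

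*(iii) $A_0$ is anticomplete to $A_2\cup A_3$.* If $a\in A_0$ sees $x\in A_2$, then $p_2$ sees $v_1,p_1,a$ on the pentagon $axv_0v_1p_1$. The case of $A_3$ is symmetric.

*(iv) No $x\in A_2$ has a neighbour $a\in A_1\cup A_3\cup A_4$.* Such a neighbour lies outside $Q$, and there are four possibilities.

- If $a\in A_3$, then $u\,p_2\,v_1\,a\,x\,v_4\,q_1$ is a 7-hole.
- If $a\in A_4$, then $xap_1q_1v_4$ is a pentagon. By the previous item, a vertex of $A_3$ has at most one neighbour on it.
- If $a\in A_1$ and $a\not\sim u$, then $u\,q_1\,a\,x\,v_0\,v_1\,p_2$ is a 7-hole.
- If $a\in A_1$ and $a\sim u$, then $yaup_2v_1$ (if $a\sim y$) or $yv_4aup_1$ (if $a\not\sim y$) is a pentagon on which $v_0$ has exactly one neighbour.

Consequently $N(A_2)=D_1\cup D_2$, where
$$v_0\in D_1\subseteq\{v_0\}\cup Y,\qquad v_4\in D_2\subseteq\{v_4\}\cup B_0.$$
By (i), $D_1$ is complete to $D_2$. Let $R=V(G)\setminus(A_2\cup N(A_2))$. Then $v_1\in R$ is complete to $D_1$, and $v_3\in R$ is complete to $D_2$. So $(A_2,R,D_1,D_2)$ is a split of $\overline G$ with two good sides, contrary to Lemma 9. $\square$

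### 3.3 Uniqueness

**Lemma 13.** *$G$ has exactly one pentagon.*

*Proof.* Since $G$ is tame and imperfect, it has a pentagon $C$. Suppose $C'$ is another. Then $|C\cap C'|\le3$.

*Three common vertices.* By duality, assume they form the path $v_4v_0v_1$. The other two vertices of $C'$ give an edge between $A_1$ and $A_4$, contrary to Lemma 12.

*Two common vertices.* By duality, assume $C'=v_2xyzv_3$. Then $y\in A_2\cup A_3$, and by reflection we may assume $y\in A_2$. Now $v_4$ sees $v_3$ and $y$, but not $v_2$. Tameness for $C'$ gives $v_4\not\sim z$ and $v_4\sim x$. So $z\in B_3$ and $x\in B_2\cup B_4$. As $x\not\sim z$, this contradicts Lemma 12.

*One common vertex.* Let $C'=v_0xyzw$. Suppose first that $x\in B_0$. By Lemma 12, $z\in A_0\cup A_1\cup A_4$. Reflecting $C$ if necessary, we have $z\sim v_3$ and $z\not\sim v_1$.

The vertex $v_3$ sees $x,z$ but not $v_0$, so its neighbours on $C'$ are $x,z,w$. Hence $y\in U_4$. Then $v_1$ sees $v_0,y$ but not $x,z$, so its neighbours on $C'$ are $v_0,y,w$. Relative to $C'$, the nonadjacent vertices $v_3,v_1$ therefore lie in $B_1,B_2$. This contradicts Lemma 12.

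Thus $x,w\notin B_0$, and dually $y,z\notin A_0$. So $x,w\in U_2\cup U_3$. Neither $v_1$ nor $v_4$ sees both, so we may assume $x\in U_3$ and $w\in U_2$. Tameness gives $v_1\not\sim y$ and $v_4\not\sim z$. Hence $y\in A_1$ and $z\in A_4$, contrary to Lemma 12.

*No common vertex.* As there is no double pentagon, two vertices $x,y$ of $C'$ lie in the same $U_i$. By rotation and duality, assume they lie in $U_0$ and are adjacent. Write $C'=xysrt$.

The vertices $v_2,v_3$ see $x,y$, so they see neither $s$ nor $t$. The vertices $v_1,v_4$ see neither $x$ nor $y$, so each sees $r$ and exactly one of $s,t$. Thus $r\in B_1\cup B_4$. Reflecting $C$ and then $C'$, assume $r\not\sim v_2$ and $s\not\sim v_1$. Then $v_1v_2ysr$ is a pentagon sharing exactly two vertices with $C$, which we have excluded. $\square$

## 4. Proof of Theorem 8

Now $C$ is the only odd hole or odd antihole of $G$. We use Lemma 12 without further mention. Vertices named $a_i$ and $b_i$ belong to $A_i$ and $B_i$ respectively.

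Let $E_i$ be the set of edges between $A_{i+2}$ and $A_{i+3}$. Let $F_i$ be the set of nonadjacent pairs between $B_{i-1}$ and $B_{i+1}$.

| $i$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $E_i$ | $A_2A_3$ | $A_3A_4$ | $A_4A_0$ | $A_0A_1$ | $A_1A_2$ |
| $F_i$ | $B_4B_1$ | $B_0B_2$ | $B_1B_3$ | $B_2B_4$ | $B_3B_0$ |

Duality sends $E_i$ to $F_{2i}$ and $F_i$ to $E_{2i}$.

### 4.1 Local rules

The following rules hold with all their rotations and reflections.

If $a_2a_3\in E_0$, then:

- **(R1)** each $b\in B_0$ sees both or neither of $a_2,a_3$;
- **(R2)** each $b\in B_2$ that sees $a_2$ also sees $a_3$;
- **(R3)** each $b\in B_1\cup B_4$ sees at least one of $a_2,a_3$.

Indeed, if $b\in B_0\cup B_2$ sees $a_2$ but not $a_3$, then $ba_2a_3v_1v_2$ is a second pentagon. If (R3) fails, then so is $bv_1a_3a_2v_4$.

Dually, if $b_1b_4\in F_0$, then:

- **(R1′)** each $a\in A_0$ sees both or neither of $b_1,b_4$;
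- **(R2′)** each $a\in A_4$ that sees $b_1$ also sees $b_4$;
- **(R3′)** each $a\in A_2\cup A_3$ sees at most one of $b_1,b_4$.

**(R4)** Let $x\in U_4$, $y\in U_1$ and $x',y'\in A_2\cup A_3$. If $x\sim x'$, $y\sim y'$, $x\not\sim y'$ and $y\not\sim x'$, then $x'\sim y'$.

Otherwise $v_0x'xyy'$ or $v_0x'xv_2v_3yy'$ is an odd hole, according as $x\sim y$ or not. A special case is:

**(R5)** If $a_1a_2\in E_4$ and $a_3a_4\in E_1$, then $a_2a_3\in E_0$.

**(R6)** If $b_0\in B_0$ has a non-neighbour in $B_2\cup B_3$, then $b_0$ is anticomplete to every $a_2a_3\in E_0$.

To prove (R6), let the non-neighbour be $b_2$. If the conclusion fails, then $b_0$ sees both $a_2,a_3$ by (R1). Now (R2′) gives $a_2\sim b_2$, and (R2) gives $b_2\sim a_3$. So $a_3$ sees both $b_0,b_2$, contrary to (R3′).

### 4.2 Forcing edges and non-edges

**Lemma 14.** (a) *If $B_1\ne\emptyset$, then at least one of the following holds:*

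- *$F_2\ne\emptyset$ or $E_4\ne\emptyset$;*
- *a vertex of $B_1$ is anticomplete to an edge in $E_1$;*
- *there is $b_1b_4\in F_0$ such that $b_4$ has a neighbour in $A_2\cup A_3$.*

(b) *If $A_1\ne\emptyset$, then at least one of the following holds:*

- *$E_3\ne\emptyset$ or $F_2\ne\emptyset$;*
- *a vertex of $A_1$ is complete to a pair in $F_1$;*
- *there is $a_1a_2\in E_4$ such that $a_2$ has a non-neighbour in $B_0\cup B_3$.*

*Proof.* Part (b) is the dual of (a), with indices then decreased by one. Suppose (a) fails. Let $D$ consist of $v_0$ and all vertices of $A_2\cup A_3$ that have a non-neighbour in $B_1$. This set is connected and anticomplete to $\{v_2,v_3\}$.

We claim that $N(D)\setminus B_1$ is complete to $B_1$. Suppose $w\in N(D)\setminus B_1$ is nonadjacent to $b\in B_1$. Then $w\notin C\cup B_0\cup B_2\cup A_2\cup A_3$. Also $w\notin B_3$, since $F_2=\emptyset$. So $w\in A_0\cup A_1\cup U_4$. Hence $w\not\sim v_0$, and $w$ has a neighbour $x\in A_2\cup A_3$.

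This excludes $w\in A_0$. If $w\in A_1$, then $wx\in E_4$. If $w\in A_4$, then $xw\in E_1$, and (R1) gives the second outcome. If $w\in B_4$, the third outcome holds. The claim follows.

Let $T=B_1\cap N(D)$ if this set is nonempty. Otherwise let $T$ consist of one vertex of $B_1$. Let $R$ be the set of vertices outside $D\cup T$ that are complete to $T$, and let $D'$ be the set of remaining vertices. Then $v_3\in R$, $v_2\in D'$, and $(T,R,D,D')$ is a split. The vertex $v_3$ shows that $D$ is good.

Add to the Berge graph $G-D$ a new vertex $z$ with neighbourhood $T$. We show that the result is Berge, following the idea of [5, 2.7]. This makes $D'$ good, contrary to Lemma 9. The assertion is clear if $|T|=1$, so assume $T\subseteq N(D)$.

An odd hole through $z$ gives an odd induced path between nonadjacent $t,t'\in T$. Its interior avoids $T$ and $R$, so lies in $D'$. There is also an induced path from $t$ to $t'$ with interior in $D$. This second path is even, since with $v_3$ it forms a hole other than $C$. Together the two paths form an odd hole other than $C$, a contradiction.

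An odd antihole through $z$ with at least seven vertices gives an odd induced path $P$ of $\overline G$, with interior in $T$ and ends in $D'$. Its ends have $G$-neighbours in $T$, so neither is $v_2$. In the Berge graph $\overline G-v_2$, the ends of $P$ are complete to $D$ and its interior vertices are not. In that graph, $v_3$ is complete to $D$ and has no neighbour in $T$. This contradicts (RR). $\square$

Combining each part of Lemma 14 with its reflection gives, for all $i$:

**(A)** If $A_i\ne\emptyset$, then $E_{i+2}\cup E_{i+3}\ne\emptyset$, or both $F_{i-1},F_{i+1}$ are nonempty, or a vertex of $A_i$ is complete to a pair in $F_i$.

**(B)** If $B_i\ne\emptyset$, then $F_{i-1}\cup F_{i+1}\ne\emptyset$, or both $E_{i+2},E_{i+3}$ are nonempty, or a vertex of $B_i$ is anticomplete to an edge in $E_i$.

### 4.3 The contradiction

Put $I_E=\{i:E_i\ne\emptyset\}$ and $I_F=\{i:F_i\ne\emptyset\}$.

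**Step 1: $I_E\cap I_F=\emptyset$.**

Suppose $a_2a_3\in E_0$ and $F_0\neq\emptyset$. For any $b_1b_4\in F_0$, rules (R3) and (R3′) show that $\{b_1,a_2,a_3,b_4\}$ induces a path with ends $b_1,b_4$. So no vertex of $A_0$ is complete to a pair in $F_0$, as this would create a second pentagon.

Suppose $a_4a_0\in E_2$, and fix $b_1b_4\in F_0$. By (R5), $a_3\sim a_4$. By (R1′) and the previous paragraph, $a_0\not\sim b_1$, so (R3) gives $b_1\sim a_4$. Then (R2′) gives $b_4\sim a_4$. Applying (R1) and (R2) to the edge $a_3a_4$ shows that both $b_1$ and $b_4$ see $a_3$. This contradicts (R3′).

So $E_2=\emptyset$. By reflection and duality, $E_3=F_1=F_4=\emptyset$. Now (A) gives $A_0=\emptyset$, and dually $B_0=\emptyset$. This contradicts Lemma 11.

**Step 2: no two elements of $I_E$ differ by two.**

Suppose $a_1a_2\in E_4$ and $a_3a_4\in E_1$. By (R5), $a_2\sim a_3$ for every such choice. Hence $F_0=\emptyset$ by Step 1. By the dual of (R5), one of $F_2,F_3$ is empty, and by reflection we may assume $F_2=\emptyset$.

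If $a_0a_1'\in E_3$, then (R5) gives $a_1'\sim a_2$ and $a_4\sim a_0$, so $a_0a_1'a_2a_3a_4$ is a second pentagon. Thus $E_3=\emptyset$.

By Lemma 14(b), we can choose $a_1a_2\in E_4$ so that $a_2$ has a non-neighbour $b\in B_0\cup B_3$. (If $F_1\neq\emptyset$, such a $b$ is supplied by (R6).) Then $b\not\sim a_3$ by (R1) or (R2), and $b\sim a_1$ by (R3).

If $b\in B_3$, then $ba_1a_2a_3v_1$ is a second pentagon. If $b\in B_0$, then $b\sim a_4$ by (R3), and $ba_1a_2a_3a_4$ is a second pentagon.

**Step 3: the remaining cases.**

By duality, assume $|I_F|\le|I_E|$.

Suppose $|I_E|\le1$, say $I_E\subseteq\{0\}$. Since $U_1$ and $U_4$ are nonempty, (A) and (B) show that $I_F$ meets both $\{0,1,2\}$ and $\{0,3,4\}$. This forces $I_F=I_E=\{0\}$, contrary to Step 1.

By Step 2 we may therefore assume $I_E=\{2,3\}$. Then $I_F\subseteq\{0,1,4\}$. By (A), $A_2=\emptyset$, so $B_2\ne\emptyset$. By (B), using (R6) if $F_1\neq\emptyset$, some $b_2$ is anticomplete to an edge $a_4a\in E_2$. By reflection, some $b_3$ is anticomplete to an edge $a'a_1\in E_3$. Here $a,a'\in A_0$.

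Apply (R4), with indices increased by three, to $x=b_2$, $y=a_4$ and $y'=a$. It gives:

$(**)$ *Every neighbour of $b_2$ in $A_0\cup A_1$ that is nonadjacent to $a_4$ sees $a$.*

If $b_2\sim a_1$, then $a\sim a_1$ by $(**)$. So $b_3\not\sim a$ by (R1), and $b_3\sim a_4$ by (R3). Then $a\,a_1\,b_2\,b_3\,a_4$ is a second pentagon. Hence $b_2\not\sim a_1$, and symmetrically $b_3\not\sim a_4$.

Now (R3) gives $b_2\sim a'$ and $b_3\sim a$; in particular $a\ne a'$. Rule (R1) gives $a'\not\sim a_4$ and $a\not\sim a_1$. By $(**)$, $a\sim a'$. But then
$$v_0\,v_1\,a_4\,a\,a'\,a_1\,v_4$$
is a 7-hole. This contradiction proves Theorem 8. $\square$

## 5. Proofs of the main results

### Proof of Theorem 1

Note that $\mathcal F$ is closed under complementation.

**$1\Rightarrow2$.** It suffices to show that each member of $\mathcal F$, or its complement, is h-imperfect. We have seen this for the partitionable graphs.

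For $\overline{C_{2k+1}}$ with $k\ge3$, which has no odd hole, take the vector $\frac1k\mathbf 1$. For a dense extension, take $2/5$ on the pentagon and $1/5$ on the extra vertex. In each case the vector lies in $\mathrm{HSTAB}$ and has coordinate sum greater than $\alpha=2$.

**$2\Rightarrow1$.** Both $G$ and $\overline G$ are tame, and by Lemma 7 neither has a double pentagon. Apply Theorem 8.

**$3\Rightarrow2$.** Odd holes, sparse extensions and partitionable graphs all have $\chi>\omega$.

**$1\Rightarrow3$.** The graph $H$ is tame and h-perfect. We use induction on $\omega=\omega(H)$. If $\omega\le2$, then $H$ is bipartite.

If $\omega\ge3$, write $\frac1\omega\mathbf 1$ as a convex combination of stable sets. Each of these sets $S$ meets every maximum clique, an observation due to Marcus [12] and Sebő (see [3]). Induction finishes the proof unless $H-S\cong C_5$ for all of them. In that case $\omega=3$, and averaging $|S|$ gives $|V(H)|-5=|V(H)|/3$, which has no integer solution.

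**$1\Rightarrow4$.** Give each clique cost 1 and each pentagon cost 2. For a nonnegative integer vector $w$, let $\alpha_w$ be the maximum weight of a stable set. We must find an integral cover of $w$ by cliques and pentagons of cost $\alpha_w$. We use induction on $w(V(G))$.

By linear programming duality there is a fractional cover of cost $\alpha_w$. We may assume it covers each $v$ exactly $w_v$ times. Indeed, cliques can be shrunk, and a pentagon minus a vertex is the union of two disjoint edges.

Suppose the cover uses distinct pentagons $C,C'$. Distinct pentagons share at most three vertices, so
$$\tfrac14(\mathbf 1_C+\mathbf 1_{C'})\in\mathrm{HSTAB}(\overline G)=\mathrm{STAB}(\overline G).$$
Hence a small multiple of $\mathbf 1_C+\mathbf 1_{C'}$ can be replaced by cliques at no extra cost.

So either $w$ is an integer multiple of the incidence vector of one pentagon, or $w=0$, or some optimal exact cover uses a nonempty clique $K$. The first two cases are immediate. In the last, $w'=w-\mathbf 1_K\ge0$. Reducing the coefficient of $K$ slightly shows that $\alpha_{w'}<\alpha_w$, so $\alpha_{w'}\le\alpha_w-1$. Add $K$ to the integral cover of $w'$ given by induction.

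The same argument applies to $\overline G$.

**$4\Rightarrow1$.** A totally dual integral system with integral right-hand sides defines an integral polytope. $\square$

### Proof of Theorem 2

Suppose $G$ is h-imperfect, while $G-v$ and $\overline G-v$ are h-perfect for every $v$. By Theorem 1, $G$ contains a member of $\mathcal F$ but no $G-v$ does. So $G\in\mathcal F$.

Odd holes and sparse extensions become bipartite on deleting a suitable vertex, so they are t-perfect. Therefore:

$(\dagger)$ *$G$ is an odd antihole with at least seven vertices, a dense extension, or a (3,3)-partitionable graph.*

If $\overline G$ is also h-imperfect, only the last possibility remains. The converse is Lemma 6, applied to $G$ and $\overline G$. $\square$

### Proof of Corollary 3

If $G\ne K_4$, then $G$ is $K_4$-free and hence minimally h-imperfect. So $(\dagger)$ holds. Odd antiholes with at least nine vertices contain $K_4$. In a dense extension other than $W_5$, contracting at a non-neighbour of the extra vertex gives $K_4$ as a proper t-minor. Only the listed graphs remain. $\square$

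## References

1. Y. Benchetrit, *On 4-critical t-perfect graphs*, arXiv:1604.02288.
2. R. G. Bland, H.-C. Huang and L. E. Trotter, *Graphical properties related to minimal imperfection*, Discrete Math. 27 (1979).
3. H. Bruhn and M. Stein, *On claw-free t-perfect graphs*, Math. Program. 133 (2012).
4. Y. Cao and S. Wang, *Complementation in t-perfect graphs*, arXiv:2104.14935.
5. M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas, *The strong perfect graph theorem*, Ann. of Math. 164 (2006); arXiv:math/0212070.
6. M. Chudnovsky, A. Scott and P. Seymour, *Detecting a long odd hole*, Combinatorica 41 (2021).
7. V. Chvátal, *Star-cutsets and perfect graphs*, J. Combin. Theory Ser. B 39 (1985).
8. V. Chvátal, *On certain polytopes associated with graphs*, J. Combin. Theory Ser. B 18 (1975).
9. J. Fonlupt and J.-P. Uhry, *Transformations which preserve perfectness and h-perfectness of graphs*, Ann. Discrete Math. 16 (1982).
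10. C. T. Hoàng, *Some properties of minimal imperfect graphs*, Discrete Math. 160 (1996).
11. A. Lehman, *The width-length inequality and degenerate projective planes*, in Polyhedral Combinatorics, DIMACS Series 1 (1990).
12. K. Marcus, Ph.D. thesis (1996), Fact 3.2; as cited in M. Chudnovsky, L. Cook, J. Davies, S. Oum and J. Tan, *Colouring t-perfect graphs*, arXiv:2412.17735.
13. M. W. Padberg, *Perfect zero-one matrices*, Math. Program. 6 (1974).
14. N. Sbihi and J.-P. Uhry, *A class of h-perfect graphs*, Discrete Math. 51 (1984).
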